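\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\title[Small eigenvalues by the length--area method]{Small eigenvalues on K\"ahler degenerations by the length--area method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
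We give a short proof of Cao's theorem that the small eigenvalues of the Laplacian on a degenerating family $X_s$ of compact K\"ahler manifolds, with metrics induced from the total space, are comparable to $1/\log\abs{s}^{-1}$. The dimension and the singular fiber are arbitrary. The lower bound follows from a length--area inequality on holomorphic curves and the fact that a non-zero holomorphic period vanishes to finite order. The upper bound follows from one integration by parts. Semistable reduction, Skoda estimates and Monge--Amp\`ere equations are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $(X,\omega)$ be a K\"ahler manifold of dimension $n+1\geq 2$, and let $\pi\colon X\to\D$ be a proper holomorphic map onto the unit disk. We suppose that the fibers $X_s=\pi^{-1}(s)$ are connected and that $\pi$ is a submersion outside $X_0$. The divisor $X_0$ may be reducible and non-reduced. For $s\neq0$, let
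\[
0=\lambda_0(s)<\lambda_1(s)\leq\lambda_2(s)\leq\cdots
\]
be the eigenvalues of the Laplacian of $(X_s,\omega|_{X_s})$.

Their behavior as $s\to0$ is governed by a finite cover of $X$. Let $m$ be the product of the multiplicities of the components of $X_0$, and let $Y$ be the normalization of
\[
\{(q,t)\in X\times\D : \pi(q)=t^m\}.
\]
It carries a finite map $h\colon Y\to X$ and a proper holomorphic function $t\colon Y\to\D$. For $t\neq0$, the map $h$ identifies the fiber $Y_t$ with $X_{t^m}$. We write
\[
Z=Y_0=Z_1\cup\dots\cup Z_N
\]
for the central fiber and its irreducible components. Yoshikawa \cite{Yos} showed, for projective families, that the spectrum of $X_s$ converges to that of the regular part of $Z$. The positive eigenvalues that tend to zero are therefore $\lambda_1(s),\dots,\lambda_{N-1}(s)$. They are called the \textbf{small eigenvalues}.

Cao \cite{Cao} determined their order of magnitude, and the purpose of this paper is to give a simpler proof of his result. Its first half is a lower bound, valid for every $N\geq1$.

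\begin{theorem}[= Theorem~\ref{thm:lower}]\label{thm:intro-lower}
There is $c>0$ such that $\lambda_1(s)\geq c/\log\abs{s}^{-1}$ for all sufficiently small $s\neq0$.
\end{theorem}

The second half is a matching upper bound.

\begin{theorem}[= Theorem~\ref{thm:upper}]\label{thm:intro-upper}
If $N\geq2$, there is $C>0$ such that $\lambda_{N-1}(s)\leq C/\log\abs{s}^{-1}$ for all sufficiently small $s\neq0$.
\end{theorem}

Over an annulus $\epsilon\leq\abs{s}\leq\frac12$ the family is smooth, so each $\lambda_k(s)$ with $k\geq1$ is continuous and positive there. The two bounds therefore give the following.

\begin{theorem}[Main theorem, \cite{Cao}]\label{thm:main}
If $N\geq2$, there are $C_1,C_2>0$ such that
\[
\frac{C_1}{\log\abs{s}^{-1}}\leq\lambda_1(s)\leq\dots\leq\lambda_{N-1}(s)\leq\frac{C_2}{\log\abs{s}^{-1}}
\qquad\text{for }0<\abs{s}\leq\tfrac12 .
\]
\end{theorem}

\begin{remark}
A lower bound by a power of $\abs{s}$ goes back to Gromov \cite{Gro}, in the semi-algebraic setting. The logarithmic rate is due to Dai and Yoshikawa \cite{DY} when $n=1$ and $X_0$ is reduced. They use analytic torsion and Quillen metrics to express the product of the small eigenvalues through global period integrals, which they evaluate by Hodge theory.
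\end{remark}

\begin{remark}
To our knowledge, \cite{Cao} contains the only earlier proof of the general case. Both of its halves use a semistable reduction. The lower bound is derived there from Li's uniform Skoda inequality \cite{Li}, uniform estimates for auxiliary Monge--Amp\`ere equations \cite{GPS,GT}, and Moser iteration based on a uniform Sobolev inequality. The upper bound transports cut-off functions from the central fiber by a quantitative flow, as in \cite{DY}. Of these tools we keep only the Sobolev inequality.
\end{remark}

Here is an outline of the proof. A first eigenfunction whose eigenvalue tends to zero converges to a constant on each $Z_i$, and two components with different constants meet at some point. Near that point we slice $Y_t$ into holomorphic curves. The boundary circles of a slice are of two kinds, according to whether the eigenfunction is high or low on them. By Stokes' theorem, every intermediate level curve has length at least $\abs{I}$, where $I$ is the integral of a holomorphic $1$-form of norm at most one over the circles of the first kind. The length--area method then bounds the energy of the slice from below by $c/\log(1+C\abs{I}^{-2})$. The period $I$ is holomorphic in $t$, and because $Y$ is normal the form can be chosen so that $I\not\equiv0$. Hence $\abs{I}\geq c\abs{t}^{\kappa}$ for some $\kappa$ on an open set of slices, and Theorem~\ref{thm:intro-lower} follows.

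For Theorem~\ref{thm:intro-upper}, we take quasi-plurisubharmonic functions $\psi_i$ on $Y$ with logarithmic poles along $Z_i$, and use $\psi_i/\log\abs{t}^2$ as test functions. They are defined on the total space, so nothing has to be moved from one fiber to another.

The individual techniques are classical. Lemma~\ref{lem:limits} is a compactness argument of the kind underlying \cite{Yos}. Lemma~\ref{lem:length-area} is a variant of Carleman's inequality between the capacity and the areas of a plane condenser \cite{Car}. The proof of Lemma~\ref{lem:period} is modeled on the moment condition for boundaries of analytic curves \cite{Wer,HL}. The functions $\psi_i$ come from the gluing construction in \cite[Lemma~2.1]{DP}. What we add is their combination, chiefly the use of one local period to control a neck without knowing its geometry.

Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and the upper bound. Section~\ref{sec:application} recovers the number of small eigenvalues, so that Yoshikawa's theorem is not used anywhere.

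\subsection*{Notation and conventions}
We write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $\D_r=\{z\in\C:\abs{z}<r\}$. The Laplacian $\Delta$ is the non-negative Laplace--Beltrami operator on real functions; other normalizations only change the constants. Functions and forms on $X$ are pulled back to $Y$ without change of notation. We work on the fibers $Y_t$, $t\neq0$, with the metrics $\omega_t=\omega|_{Y_t}$. Their volume $V$ does not depend on $t$, since $\omega$ is closed. The $L^2$-norm on $Y_t$ is $\norm{\cdot}$, and
\[
L(t)=\log\abs{t}^{-1}=\tfrac1m\log\abs{s}^{-1},\qquad s=t^m .
\]
The letters $c,C$ denote positive constants independent of $t$, and $f\asymp g$ means $cg\leq f\leq Cg$.

A holomorphic map is \emph{finite} if it is proper and has finite fibers. Besides Weierstrass preparation, we use the following standard facts \cite{GR}. The ideal sheaf of an analytic set is coherent. A finite map sends an analytic set to an analytic set of the same dimension. An irreducible space stays connected when a proper analytic subset is removed. The identity theorem holds on a connected normal space.

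\section{Lower bound}\label{sec:lower}

We describe the limits of eigenfunctions in \S\ref{sec:limits}, prove the length--area inequality in \S\ref{sec:length-area}, and construct the period in \S\ref{sec:period}. They are combined in \S\ref{sec:proof-lower}.

\subsection{Limits of eigenfunctions}\label{sec:limits}

Let $\Sigma$ be the singular locus of the reduced hypersurface $\supp X_0$, and put
\[
Z^\circ=Z\setminus h^{-1}(\Sigma),\qquad Z_i^\circ=Z_i\cap Z^\circ .
\]
Near a point of $X_0\setminus\Sigma$ there are coordinates $(x,w)\in\C^n\times\C$ in which $\pi=w^k$, with $k$ dividing $m$. Over this neighborhood, $Y$ is the disjoint union of the graphs
\[
w=\zeta\, t^{m/k},\qquad \zeta^k=1 .
\]
So every point of $Z^\circ$ has a neighborhood in $Y$ which is a polydisk in the coordinates $(t,x)$, and in which the $\omega_t$ form a smooth family of metrics, including at $t=0$. We call such a neighborhood a \emph{product chart}. We also see that $h\colon Z^\circ\to\supp X_0$ is a local isomorphism.

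Since $Z^\circ$ is smooth and $\dim h^{-1}(\Sigma)<n$, the connected components of $Z^\circ$ are $Z_1^\circ,\dots,Z_N^\circ$. The fiber $Z$ itself is connected. Otherwise it is covered by two disjoint open subsets of $Y$, each containing some $Z_i$ and hence a product chart. For small $t\neq0$, the connected fiber $Y_t$ would meet both sets, and would lie in their union by properness.

\begin{definition}
Let $t_\nu\to0$ with $t_\nu\neq0$. Functions $f_\nu\in C^\infty(Y_{t_\nu})$ have \emph{limit values} $(c_1,\dots,c_N)\in\R^N$ if, along any subsequence, $f_\nu(y_\nu)\to c_i$ whenever points $y_\nu\in Y_{t_\nu}$ converge to a point of $Z_i^\circ$.
\end{definition}

We need the inequality of Michael and Simon \cite{MS}. On a closed submanifold of Euclidean space of dimension $k\geq2$ with mean curvature vector $H$, every smooth $g\geq0$ satisfies $\norm{g}_{L^{k/(k-1)}}\leq C_k\int(\abs{dg}+\abs{H}g)$. Embed $X$ isometrically in a Euclidean space by Nash's theorem. The fibers are complex, hence minimal, submanifolds of $X$, so their Euclidean mean curvature is bounded for small $t$. As in \cite[Lemma~3.2]{Tos}, this gives a uniform Sobolev inequality:
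\begin{equation}\label{eq:sobolev}
\norm{g}_{L^{2n/(2n-1)}(Y_t)}\leq C\int_{Y_t}(\abs{dg}+g).
\end{equation}

\begin{lemma}\label{lem:limits}
Let $t_\nu\to0$ with $t_\nu\neq0$, and let $f_\nu\in C^\infty(Y_{t_\nu})$.
\begin{enumerate}
\item If the $f_\nu$ are eigenfunctions of norm one whose eigenvalues tend to zero, then a subsequence has limit values.
\item If $\norm{f_\nu}+\norm{df_\nu}$ is bounded and $f_\nu$ has limit values $(0,\dots,0)$, then $\norm{f_\nu}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover $Z^\circ$ by countably many product charts. In each of them, interior elliptic estimates bound $f_\nu$ in $C^2$ on compact sets, as a function of $x$. A diagonal subsequence converges locally in $C^1$ in every chart. The limits are constant because $\norm{df_\nu}\to0$. The constants agree when two charts overlap on $Z^\circ$, so they depend only on the component $Z_i^\circ$.

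(2) Let $T$ be a compact neighborhood of $\Sigma$ in $X$, and view $f_\nu$ as a function on $X_{s_\nu}$, where $s_\nu=t_\nu^m$. Any sequence of points of $Y_{t_\nu}\setminus h^{-1}(T)$ has a subsequence converging to a point of $Z^\circ$. Hence $f_\nu\to0$ uniformly outside $T$. Inside $T$, H\"older's inequality and \eqref{eq:sobolev} with $g=f_\nu^2$ give
\[
\int_{X_{s_\nu}\cap T}f_\nu^2\leq C\vol(X_{s_\nu}\cap T)^{1/(2n)},
\]
with $C$ independent of $T$. By the Poincar\'e--Lelong formula, the currents of integration $[X_s]$ converge to $[X_0]$, counted with multiplicities. Therefore
\[
\limsup_\nu\norm{f_\nu}^2\leq C\Bigl(\int_T[X_0]\wedge\omega^n\Bigr)^{1/(2n)}.
\]
The right side tends to zero as $T$ shrinks to $\Sigma$, because $\dim\Sigma<n$.
\end{proof}

\subsection{A length--area inequality}\label{sec:length-area}

The logarithm in the lower bound comes from the next lemma. Recall that the energy $\int\abs{dv}^2$ on a Riemann surface does not depend on the choice of a conformal metric.

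\begin{lemma}\label{lem:length-area}
Let $R$ be a compact Riemann surface, possibly disconnected, with smooth boundary $\Gamma^+\sqcup\Gamma^-$. Let $z$ and $G$ be holomorphic on a neighborhood of $R$, with $\abs{G}\leq1$ and with $z$ non-constant on each component. Put
\[
S=\int_R\tfrac{\sqrt{-1}}{2}\,dz\wedge d\bar z,\qquad I=\int_{\Gamma^+}G\,dz,
\]
and suppose that $I\neq0$. If $v\in C^\infty(R)$ satisfies $v\geq1$ on $\Gamma^+$ and $v\leq-1$ on $\Gamma^-$, then
\[
\int_R\abs{dv}^2\geq\frac{2}{\log(1+S/\abs{I}^2)} .
\]
\end{lemma}

\begin{proof}
Measure lengths, areas and gradients in the metric $\abs{dz}^2$, which degenerates at only finitely many points. For $0<a<1$, let $S(a)$ be the area of $\{\abs{v}\leq a\}$, and let $E(a)$ be the energy of $v$ on this set. For almost every $a$, both $a$ and $-a$ are regular values of $v$, and $\gamma_a=\{\abs{v}=a\}$ avoids the zeros of $dz$. Then $\gamma_a$ is a finite union of closed curves in the interior of $R$. Let $\ell(a)$ be its length.

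The form $G\,dz$ is closed. Stokes' theorem on $\{v\geq a\}$ and on $\{v\geq-a\}$ shows that each of the level sets $\{v=a\}$ and $\{v=-a\}$ has length at least $\abs{I}$. Thus
\[
\abs{I}^2\leq\ell(a)^2/4 .
\]
If $\gamma$ is a closed curve of length $l$ and $z_0$ is a value of $z$ on it, then $\abs{\int_\gamma\bar z\,dz}=\abs{\int_\gamma(\bar z-\bar z_0)\,dz}\leq l^2/2$. Sum over the components of $\gamma_a$ and apply Stokes' theorem on $\{\abs{v}\leq a\}$. This gives
\[
S(a)=\frac12\Bigl|\int_{\gamma_a}\bar z\,dz\Bigr|\leq\ell(a)^2/4 .
\]
We add the two inequalities, and use Cauchy--Schwarz and the coarea formula:
\[
2\bigl(S(a)+\abs{I}^2\bigr)\leq\ell(a)^2
\leq\int_{\gamma_a}\abs{\nabla v}\,\abs{dz}\cdot\int_{\gamma_a}\frac{\abs{dz}}{\abs{\nabla v}}
=E'(a)\,S'(a).
\]
The integral of the derivative of an increasing function is at most its total increase. So Cauchy--Schwarz in the variable $a$ yields
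\[
2\leq\Biggl(\int_0^1\sqrt{E'(a)}\,\sqrt{\frac{S'(a)}{S(a)+\abs{I}^2}}\;da\Biggr)^2
\leq\int_R\abs{dv}^2\cdot\log\frac{S+\abs{I}^2}{\abs{I}^2}.
\qedhere
\]
\end{proof}

\subsection{A non-vanishing period}\label{sec:period}

Fix any point $y\in Z$. We first present a neighborhood of $y$ as a branched covering.

Choose coordinates $(x,w)\in\C^n\times\C$ on $X$, centered at $h(y)$, such that $\pi(0,w)\not\equiv0$. After rescaling $w$, the function $\pi(0,w)$ is defined and non-zero for $0<\abs{w}\leq1$. For $(t,x)$ in a small neighborhood $P$ of the origin, the equation $\pi(x,w)=t^m$ then has no root with $\abs{w}=1$. Hence
\[
p=(t,x)\colon\{q\in Y:\ \abs{w(q)}<1,\ (t(q),x(q))\in P\}\longrightarrow P
\]
is a finite map. Shrinking $P$, we may describe $\supp X_0$ in this chart by a reduced Weierstrass polynomial in $w$. Its discriminant $\delta(x)$ is not identically zero. After a linear change of $x$, we write $x=(x',z)\in\C^{n-1}\times\C$ with $\delta(0,z)\not\equiv0$. After rescaling $z$, the disk $\{t=0,\ x'=0,\ \abs{z}\leq1\}$ lies in $P$, and $\delta$ has no zero on its boundary circle.

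Where $\delta\neq0$, the hypersurface $\supp X_0$ is smooth and has $x$ as local coordinates. By \S\ref{sec:limits}, every point of $Y$ above the boundary circle thus lies in $Z^\circ$ and has $(t,x)$ as local coordinates. Since $p$ is proper, we can choose a ball $B\subset\C^n$ about the origin, in the variables $b=(t,x')$, and an annulus $A=\{1/r<\abs{z}<r\}$, such that $B\times\D_r\Subset P$ and
\[
p^{-1}(B\times A)\ \text{ avoids $h^{-1}(\Sigma)$ and is an unramified covering of $B\times A$.}
\]
Let $U$ be the connected component of $p^{-1}(B\times\D_r)$ containing $y$. The map $p\colon U\to B\times\D_r$ is still finite. Its restriction to $U_A=U\cap p^{-1}(B\times A)$ is a covering of $B\times A$, whose degree we denote by $\mu$. We record two properties of this covering.

\begin{itemize}
\item[(a)] \emph{Each component of $U_A$ meets exactly one $Z_i$.} Since $B$ is contractible, such a component is the product of $B$ and a connected covering of $A$. Its intersection with $\{t=0\}$ is therefore a non-empty connected subset of $Z^\circ$.
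\item[(b)] \emph{Each $Z_i$ containing $y$ meets $U_A$.} Indeed, $p(Z_i\cap U)$ is an $n$-dimensional analytic subset of the connected $n$-dimensional manifold $(B\times\D_r)\cap\{t=0\}$, so it is the whole manifold.
\end{itemize}

\begin{lemma}\label{lem:period}
Let $U_A=U^+\sqcup U^-$ be a partition into two non-empty open sets, and put $\Gamma_b^\pm=U^\pm\cap p^{-1}(\{b\}\times\{\abs{z}=1\})$. The periods
\[
I_{jk}(b)=\int_{\Gamma_b^+}w^jz^k\,dz\qquad(j,k\geq0)
\]
are holomorphic on $B$, and at least one of them is not identically zero.
\end{lemma}

\begin{proof}
For $(b,z)\in B\times A$, let $w_1,\dots,w_e$ be the values of $w$ at the points of $U^+$ above $(b,z)$. The power sums $\sigma_j=w_1^j+\dots+w_e^j$ are holomorphic on $B\times A$, and
\[
I_{jk}(b)=\int_{\abs{z}=1}\sigma_j(b,z)\,z^k\,dz .
\]
So the periods are holomorphic.

Suppose that they all vanish identically. Then the Laurent series of $\sigma_j$ in $z$ has no negative powers, so $\sigma_j$ extends holomorphically to $B\times\D_r$. By Newton's identities, so do the coefficients of the polynomial
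\[
Q(b,z;\xi)=(\xi-w_1)\cdots(\xi-w_e).
\]
The holomorphic function $q\mapsto Q(p(q);w(q))$ on $U$ vanishes on the open set $U^+$. As $U$ is connected and normal, it vanishes everywhere. Thus every point of $U^-$ has the same coordinates $(t,x,w)$ as some point of $U^+$. This is impossible, because $(t,x,w)$ is injective on $U\setminus Z$ and $U^-\not\subset Z$.
\end{proof}

\begin{example}
At the node $t=w(z-2w)$, take for $U^+$ the sheet close to the branch $w=0$. On it $w=t/z+2t^2/z^3+\cdots$, so $I_{10}$ is a non-zero multiple of $t$.
\end{example}

\subsection{Proof of the lower bound}\label{sec:proof-lower}

\begin{theorem}\label{thm:lower}
There is $c>0$ such that $\lambda_1(s)\geq c/\log\abs{s}^{-1}$ for all sufficiently small $s\neq0$.
\end{theorem}

\begin{proof}
If not, there are $t_\nu\to0$ and eigenfunctions $u_\nu$ on $Y_{t_\nu}$ with
\begin{equation}\label{eq:assume}
\norm{u_\nu}=1,\qquad\int_{Y_{t_\nu}}u_\nu=0,\qquad L(t_\nu)\norm{du_\nu}^2\longrightarrow0 .
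\end{equation}

\emph{Step 1: choice of a point.} By Lemma~\ref{lem:limits}(1), we may assume that $u_\nu$ has limit values $(c_1,\dots,c_N)$. They are not all equal. If they were, Lemma~\ref{lem:limits}(2) would give $\norm{u_\nu-c_1}\to0$, whereas $\norm{u_\nu-c_1}^2=1+c_1^2V$.

Pick $\theta$ between $\min c_i$ and $\max c_i$ and different from every $c_i$. Put $v_\nu=M(u_\nu-\theta)$, where the constant $M$ is so large that $M\abs{c_i-\theta}\geq2$ for all $i$. The closed sets
\[
Z^+=\bigcup_{c_i>\theta}Z_i,\qquad Z^-=\bigcup_{c_i<\theta}Z_i
\]
are non-empty and cover the connected space $Z$. So they have a common point $y$.

\emph{Step 2: choice of a period.} Apply \S\ref{sec:period} at $y$, and let $U^\pm$ be the union of the components of $U_A$ that meet $Z^\pm$. By (a) and (b), this is a partition of $U_A$ into two non-empty open sets. Lemma~\ref{lem:period} gives a period $I=I_{jk}\not\equiv0$. Write $I=t^\kappa J$, with $J$ holomorphic and $J(0,\cdot)\not\equiv0$. Choose a closed ball $K\subset\C^{n-1}$ such that $\{0\}\times K\subset B$ and $J(0,\cdot)$ has no zero on $K$. (When $n=1$, $K$ is a point of measure one.) For small $t$ we then have
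\begin{equation}\label{eq:period}
\abs{I(t,x')}\geq c\abs{t}^\kappa\qquad(x'\in K).
\end{equation}
Since $p$ is proper, any sequence of points of $\Gamma^\pm_{(t_\nu,x'_\nu)}$ with $x'_\nu\in K$ has a subsequence converging to a point of $U^\pm\cap Z\subset Z^\pm\cap Z^\circ$. By the definition of limit values, it follows that for large $\nu$
\begin{equation}\label{eq:boundary}
v_\nu\geq1\ \text{ on }\Gamma^+_{(t_\nu,x')},\qquad v_\nu\leq-1\ \text{ on }\Gamma^-_{(t_\nu,x')}\qquad(x'\in K).
\end{equation}

\emph{Step 3: slicing.} Fix a large $\nu$. By Sard's theorem, almost every point of $K$ is a regular value of the holomorphic map $x'\colon U\cap Y_{t_\nu}\to\C^{n-1}$. For such a value, the slice
\[
R_{x'}=U\cap p^{-1}\bigl(\{(t_\nu,x')\}\times\overline{\D}\bigr)
\]
is a compact Riemann surface with smooth boundary $\Gamma^+_{(t_\nu,x')}\sqcup\Gamma^-_{(t_\nu,x')}$. The function $z$ makes it a branched covering of $\overline\D$ of degree $\mu$, so its area $S$ is $\mu$ times the area of $\D$. Lemma~\ref{lem:length-area} with $G=w^jz^k$, together with \eqref{eq:period} and \eqref{eq:boundary}, gives
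\[
\int_{R_{x'}}\abs{dv_\nu}^2\geq\frac{2}{\log(1+C\abs{t_\nu}^{-2\kappa})}\geq\frac{c}{L(t_\nu)},
\]
with $c$ independent of $\nu$ and $x'$. We integrate this over $K$. Since $x'$ consists of coordinate functions on $X$, we have $dd^c\abs{x'}^2\leq C\omega$ on $U$. By Fubini's theorem,
\begin{align*}
\frac{c}{L(t_\nu)}
&\leq\int_{U\cap Y_{t_\nu}}dv_\nu\wedge d^cv_\nu\wedge\bigl(dd^c\abs{x'}^2\bigr)^{n-1}\\
&\leq C\int_{Y_{t_\nu}}dv_\nu\wedge d^cv_\nu\wedge\omega^{n-1}
\leq CM^2\norm{du_\nu}^2 .
\end{align*}
This contradicts \eqref{eq:assume}.
\end{proof}

\section{Upper bound}\label{sec:upper}

We construct one function for each component of $Z$, and then apply the min-max principle.

\subsection{Functions with logarithmic poles}

\begin{lemma}\label{lem:potential}
For each $i$ there is a smooth function $\psi_i$ on $\{0<\abs{t}<\epsilon\}\subset Y$, for some $\epsilon>0$, such that:
\begin{enumerate}
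\item $\log\abs{t}^2-C\leq\psi_i\leq C$;
\item $\psi_i=\delta_{ij}\log\abs{t}^2+O(1)$ near each point of $Z_j^\circ$;
\item $dd^c\psi_i\geq-C\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $Z_i$ in $Y$. Since $h$ is finite, the preimage of a small neighborhood of a point of $X$ is a disjoint union of small neighborhoods of finitely many points of $Y$. By coherence, we can therefore cover $X_0$ by finitely many open sets $W_\alpha\subset X$ such that $\mathcal I$ is generated on $h^{-1}(W_\alpha)$ by finitely many holomorphic functions $g_{\alpha l}$. Choose non-negative $\rho_\alpha\in C_c^\infty(W_\alpha)$ with $\sum\rho_\alpha^2=1$ on $\{\abs{t}\leq\epsilon\}$, and set
\[
F_\alpha=\sum_l\abs{g_{\alpha l}}^2,\qquad F=\sum_\alpha\rho_\alpha^2F_\alpha,\qquad\psi_i=\log F .
\]
Two systems of generators can be expressed locally in terms of each other, so $F_\alpha\asymp F_\beta$ over the compact set $\supp\rho_\alpha\cap\supp\rho_\beta$. Hence, for $\abs{t}\leq\epsilon$,
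\begin{equation}\label{eq:comparable}
F\asymp F_\alpha\quad\text{over }\supp\rho_\alpha .
\end{equation}
The function $t$ is a section of $\mathcal I$, so $c\abs{t}^2\leq F\leq C$. This proves (1). Near a point of $Z_j^\circ$, the sheaf $\mathcal I$ is generated by $t$ if $j=i$, and by $1$ otherwise. This proves (2).

To check (3) at a point $q$, we may discard the terms of $F$ with $\rho_\alpha(q)=0$. Doing so lowers $\psi_i$ without changing its value at $q$, so it can only lower $dd^c\psi_i$ at $q$. For the remaining terms put $f_\alpha=\log(\rho_\alpha^2F_\alpha)$. Since $\log F_\alpha$ is plurisubharmonic and $\rho_\alpha$ is a smooth function on $X$,
\[
dd^cf_\alpha\geq 2\rho_\alpha^{-2}\bigl(\rho_\alpha\,dd^c\rho_\alpha-d\rho_\alpha\wedge d^c\rho_\alpha\bigr)\geq-C\rho_\alpha^{-2}\omega .
\]
The function $(f_\alpha)\mapsto\log\sum e^{f_\alpha}$ is convex. Therefore, at $q$,
\[
dd^c\psi_i\geq\sum_\alpha\frac{\rho_\alpha^2F_\alpha}{F}\,dd^cf_\alpha\geq-C\sum_\alpha\frac{F_\alpha}{F}\,\omega,
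\]
and the last sum is bounded by \eqref{eq:comparable}.
\end{proof}

\subsection{Proof of the upper bound}

\begin{theorem}\label{thm:upper}
If $N\geq2$, there is $C>0$ such that $\lambda_{N-1}(s)\leq C/\log\abs{s}^{-1}$ for all sufficiently small $s\neq0$.
\end{theorem}

\begin{proof}
Restrict $\psi_i$ to $Y_t$, with $t$ small. By Lemma~\ref{lem:potential}(1) and (3), its oscillation is at most $CL(t)$, and $\Delta\psi_i\leq C$. Integration by parts gives
\[
\norm{d\psi_i}^2=\int_{Y_t}\bigl(\psi_i-\min_{Y_t}\psi_i\bigr)\,\Delta\psi_i\leq CL(t).
\]
For $a\in\R^N$, the function $\phi_a=\sum_i a_i\psi_i/\log\abs{t}^2$ therefore satisfies
\[
\norm{d\phi_a}^2\leq C\abs{a}^2/L(t).
\]

Fix $N$ small disjoint product charts, one on each $Z_j^\circ$. The part of $Y_t$ in each of them has volume at least $c$. By Lemma~\ref{lem:potential}(2), $\phi_a=a_j+O(\abs{a}/L(t))$ on the $j$-th chart. Hence $\norm{\phi_a}^2\geq c\abs{a}^2$ for small $t$.

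Thus the $\phi_a$ form an $N$-dimensional space of smooth functions on which the Rayleigh quotient is at most $C/L(t)$. The min-max principle gives $\lambda_{N-1}(t^m)\leq C/L(t)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Application: the number of small eigenvalues}\label{sec:application}

Theorem~\ref{thm:upper} shows that at least $N-1$ positive eigenvalues tend to zero. Lemma~\ref{lem:limits} shows that there are no others. This recovers Yoshikawa's count \cite{Yos} directly for K\"ahler families.

\begin{proposition}
We have $\liminf_{s\to0}\lambda_N(s)>0$.
\end{proposition}

\begin{proof}
Otherwise there are $t_\nu\to0$ and orthonormal eigenfunctions $u_{\nu,0},\dots,u_{\nu,N}$ on $Y_{t_\nu}$ whose eigenvalues tend to zero. By Lemma~\ref{lem:limits}(1), we may assume that each of these $N+1$ sequences has limit values. The resulting $N+1$ vectors in $\R^N$ are linearly dependent. So for some fixed unit vector $(a_0,\dots,a_N)$, the functions $\sum_k a_ku_{\nu,k}$ have limit values zero. They have norm one and bounded energy, which contradicts Lemma~\ref{lem:limits}(2).
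\end{proof}

\end{document}
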